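\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{algor}[dfn]{Algorithm}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Rsn}{(\R^*)^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\ha}{\hat{a}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Crit}{\mathrm{Crit}}

\title[Counting Real Roots in Time Polynomial in the Dimension]
{Counting Real Roots of $(n+k)$-nomial Systems in Time Polynomial in the Dimension}
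\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $k\geq 2$ and let $A\subset\{-d,\ldots,d\}^n$ be any set of $n+k$ points that affinely spans $\R^n$. Consider the $n\times n$ polynomial systems with exponent vectors in $A$ and coefficients in $\{-H,\ldots,H\}$. We give a deterministic algorithm, with running time polynomial in {\em both} $n$ and $\log(dH)$, that finds the exact number of real roots for all but a fraction $O(H^{-\Omega(n)})$ of these systems and never returns a wrong count. A theorem of Rojas gave time polynomial in $\log(dH)$, but exponential in $n$, for generic systems with $k\leq 2$. For $k\leq 2$ we also remove genericity from that theorem altogether, and we prove that the resulting problem is $\#\mathbf{P}$-hard when $n$ varies.
\end{abstract}

\maketitle

\section{Introduction}
A sparse polynomial system can have exponentially many complex roots and only a few real ones. One would like to count the latter in time polynomial in the length of the sparse encoding. Rojas \cite{roj20,roj24} achieved this for generic systems supported on circuits, in any fixed number of variables. Here we let the number of variables grow, we go beyond circuits, and for circuits we dispense with genericity. {\em Time} always means deterministic bit complexity.

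Let $d,H\geq 3$ be integers, given with the input. Suppose $A=\{a_1,\ldots,a_t\}\subset\{-d,\ldots,d\}^n$ has cardinality $t=n+k$ and lies in no affine hyperplane. Write $x^A$ for the column vector $(x^{a_1},\ldots,x^{a_t})^\top$. Each matrix $C\in\{-H,\ldots,H\}^{n\times t}$ then defines an $n\times n$ system $F=(f_1,\ldots,f_n):=Cx^A$. A {\em root} of $F$ is a point where $x^A$ is defined and $F$ vanishes. To {\em count the real roots} of $F$ is to find the number of roots, possibly infinite and without multiplicity, in each of $\R^n$, $\Rsn$, and the open positive orthant $\R^n_+$.

The main theorem of \cite{roj20} counts the real roots in time $O(n\log(nd)+n^2\log(nH))^{2n+4}$ when $k\leq 2$ and $C$ is generic. Its genericity condition for $\Rsn$ and $\R^n_+$ excludes a fraction at most $\frac{2n^2}{2H+1}$ of the matrices. Its condition for $\R^n$ is shown to be likely once $H$ has $\Omega(n\log d)$ bits.

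We will measure exceptional sets locally as well as globally. For $\sigma\geq 2$, a {\em $\sigma$-box} is a set of matrices obtained by letting each entry range over its own set of $\sigma$ consecutive integers in $\{-H,\ldots,H\}$.

\begin{thm}\label{thm:main}
Fix $k\geq 2$. There is a constant $c>0$, and an algorithm that, in time $(n\log(dH))^{O(1)}$, either correctly counts the real roots of $F$ or reports failure. For every $A$ and every $\sigma$-box, the fraction of matrices in the box for which it reports failure is at most
\[ (n\log H)^{O(1)}\,\sigma^{-\max\{1,cn\}}. \]
In particular, it fails on a fraction $O(H^{-cn/2})$ of $\{-H,\ldots,H\}^{n\times t}$. All constants depend only on $k$.
\end{thm}

The failure bound does not involve $d$. Taking $\sigma=2$, we may start from an arbitrary system and choose just the last bit of each coefficient at random: the failure probability is then $(n\log H)^{O(1)}2^{-cn}$. Note also that any genericity condition forcing $C$ to have rank $n$ excludes a fraction at least $(2H+1)^{-t}$ of all matrices. So for such conditions the exponent of $H$ above has the best possible order in $n$.

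For $k\leq 2$ we can handle every system.

\begin{thm}\label{thm:all}
Suppose $t\leq n+2$. Let $C$ be arbitrary, let $\rho$ be its rank, and set $\mu:=1+\min\{\rho,n-\rho\}$. Then we can count the real roots of $F$ in time $t^{O(\mu t)}\log^{n+O(1)}(dH)$.
\end{thm}

So for fixed $n$ the problem is solvable in polynomial time with no hypothesis on $C$, and the exponent of $\log(dH)$ drops from $2n+4$ to $n+O(1)$. The case $\rho\leq 2$ answers a question raised in \cite[Sec.\ 1]{roj20}: when $t=n+2$ and $f_2=\cdots=f_n$, infinitude of the real or positive roots can be decided in time $(n\log(dH))^{O(n)}$.

The exceptions in Theorem \ref{thm:main} are rare enough that we can afford to treat them by slower methods.

\begin{cor}\label{cor:avg}
Fix $k\geq 2$. There is a constant $c'$, and an algorithm that counts the real roots of {\em every} $F$, with the following property. For every $A$, its average running time over any $\sigma$-box with $\sigma\geq (nd)^{c'}$ is $(n\log(dH))^{O(1)}$. When $k=2$, the same holds for $\sigma\geq(n\log(dH))^{c'}$.
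\end{cor}

This is polynomial smoothed complexity in the spirit of \cite{st}. Smoothed complexity sub-exponential in $n$ was proposed as a goal in \cite[Sec.\ 1]{roj20}. The ideal statement would combine the running time of Theorem \ref{thm:main} with the generality of Theorem \ref{thm:all}. That statement is false unless every $\#\mathbf{P}$ function is computable in polynomial time:

\begin{thm}\label{thm:hard}
For $t=n+2$ and $n$ varying, finding the number of positive roots of $F$ is $\#\mathbf{P}$-hard, even when $d=H=8$ and this number is known to be finite.
\end{thm}

\noindent
We prove these results in Section \ref{sec:proof}, using Algorithms \ref{algor:gen} and \ref{algor:ckt}.

\begin{rem}
We do not obtain worst-case time polynomial in $n$ for all circuit systems of rank $n$, nor for all those that are generic in the sense of \cite{roj20}. For positive integers $p_i,q_i$, the rank $n$ system
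\[ \left(q_1x_1-p_1,\ \ldots,\ q_{n-1}x_{n-1}-p_{n-1},\ x_1^{b_1}\cdots x_{n-1}^{b_{n-1}}-1-x_n\right) \]
has a positive root exactly when $\prod_i(p_i/q_i)^{b_i}>1$. To our knowledge, polynomial time for this comparison is known only conditionally, e.g., under the Lang--Waldschmidt Conjecture \cite{esy}. Nor do we handle all inputs in polynomial time when $k\geq 3$. Finally, our proof gives $c=2^{-O(k^2)}$, and we make no claim of practicality. \dia
\end{rem}

The journal version \cite{roj24} of Rojas' paper reaches time polynomial in $n$, for circuits, under an unproved number-theoretic hypothesis. The closest unconditional result we know is due to Deng, Erg\"ur, Paouris, and Rojas \cite{depr}, building on \cite{brs}. They decide whether a {\em single} $n$-variate $(n+2)$-nomial has a real zero, in time $(n\log(dH))^{O(1)}$, for all but a fraction $O(\frac{1}{2^nH})$ of the coefficient vectors. For $n=1$, Bastani, Hillar, Popov, and Rojas \cite{bhpr} count the real roots of most tetranomials, and Jindal and Sagraloff \cite{js} isolate the real roots of sparse polynomials at a cost depending on the root separation. For systems there are numerical methods that track only real paths \cite{bates,edw}, and there are fewnomial bounds and sign rules \cite{bs,bdf,bihan}. These do not give a polynomial bit complexity bound for exact counting.

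Like \cite{roj20}, we start from the Gale duality of Bihan and Sottile \cite{bs}. It moves the problem into the $k$-dimensional space $\ker C$, where we replace logarithms by piecewise polynomials. The main work is to show that polynomially many bits of precision almost always suffice, and here we make no use of linear forms in logarithms. We freeze all but a bounded number of rows of $C$. The remaining rows then matter only through an integer point in a space of bounded dimension, and ill-conditioning puts this point very near a transcendental hypersurface. The determinant method of Bombieri and Pila \cite{bp}, with the parametrizations of Binyamini, Novikov, and Zak \cite{bnz}, places all such points {\em on} an algebraic hypersurface of low degree. A Littlewood--Offord argument shows that this hypersurface is hit with exponentially small probability. Theorem \ref{thm:all} instead follows Rojas in applying Matveev's bound to critical values. The new difficulty is that the domain is a polytope rather than an interval, so there are critical values at its boundary and critical sets of positive dimension.

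\section{Background}
Throughout, $\|\cdot\|$ is the Euclidean or operator norm, and $O$-constants may depend on $k$.

\subsection{Semi-Algebraic Sets and Linear Forms in Logarithms}
\begin{thm}\label{thm:bpr} \cite[Thms.\ 13.22, 14.14, 14.16]{bpr}
Suppose $S\subseteq\R^m$ is defined by a Boolean formula with at most $u$ atoms, each a sign condition on an integer polynomial of degree at most $u$ with $h$-bit coefficients, where $u,h\geq 2$. Then each of the following takes time $u^{O(m)}h^{O(1)}$:\\
1. Finding a point in every connected component of $S$. The coordinates of each point are rational functions of one real root of an integer polynomial, and all the polynomials involved have degree $u^{O(m)}$ and coefficients with $u^{O(m)}h$ bits.\\
2. Finding a quantifier-free description of the projection of $S$ to a coordinate axis.\\
3. Deciding the sentence $\exists z_1\exists z_2\forall z_3\cdots\forall z_m\ (z\in S)$. \qed
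\end{thm}

\begin{thm}\label{thm:mat} (A weak form of \cite[Cor.\ 2.3]{matveev}.)
Suppose $\alpha_1,\ldots,\alpha_m$ are positive elements of a real number field of degree $D$, with absolute logarithmic heights at most $h$, where $h\geq 1$. Let $b_1,\ldots,b_m$ be integers of absolute value at most $B$. If $\Lambda:=\sum_j b_j\log\alpha_j$ is nonzero then $\log|\Lambda|>-2^{O(m)}D^3(Dh)^m\log(2B)$. \qed
\end{thm}

Real roots of a given integer polynomial, and logarithms, can be approximated to $E$ bits in time quasi-linear in $E$ \cite{pt,brent}. So the sign of $\Lambda$ can be found in time quasi-linear in the bound of Theorem \ref{thm:mat}, times a polynomial in the size of the data.

\subsection{Gale Duality and Newton's Method}
In this subsection $k\geq 2$. Let $\cA$ be the matrix with columns $a_j$, and let $\hA$ be the $(n+1)\times t$ matrix with columns $\ha_j:=(1,a_j)$. Then $\dim\ker\hA=k-1$. Set
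\[ K:=(tdH)^t. \]
By Hadamard's inequality, $K$ bounds the minors of $\hA$, and those of any matrix with $t$ columns and entries in $[-H,H]$. For $s\in\{0,\pm1\}^t$ and $w\in\R^{n+1}$ define
\[ y_s(w):=\left(s_1e^{\ha_1\cdot w},\ldots,s_te^{\ha_t\cdot w}\right)^\top \quad\text{and}\quad Y_s:=y_s(\R^{n+1}). \]
The cone $Y_s$ consists of the $y$ with sign vector $s$ such that
\begin{equation}\label{eq:gale}
\sum_{s_j\neq 0}b_j\log|y_j|=0 \text{ for all $b\in\ker\hA$ supported in $\{j\;|\;s_j\neq 0\}$.}
\end{equation}
If $\omega\in\{\pm1\}^n$ and $s=\omega^A$, then $x\mapsto x^A/\|x^A\|_1$ maps the roots of $F$ with sign vector $\omega$ bijectively onto $P_s\cap Y_s$, where
\[ P_s:=\{y\in\ker C\;|\; s\cdot y=1 \text{ and } s_jy_j\geq 0 \text{ for all } j\}. \]

For a matrix $M$ with $t$ columns we set
\[ D_M(y):=M\,\diag(y)\hA^\top \quad\text{and}\quad \nu_M(y):=\min_{\|\lambda\|=1}\|\lambda D_M(y)\|, \]
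where $\lambda$ ranges over row vectors. Thus $D_M(y_s(w))$ is the derivative of $w\mapsto My_s(w)$. We also set $J(y):=\det(C\,\diag(y)\cA^\top)$.

\begin{lemma}\label{lemma:newton}
Suppose $M$ has at most $n+1$ rows and entries in $[-H,H]$. Then $\nu_M$ is $K$-Lipschitz. Suppose further that $y=y_s(w)$, $\|y\|\leq 2$, and $\nu_M(y)\geq\nu$ with $0<\nu\leq 1$.\\
1. If $\|My-v\|\leq\frac{\nu^2}{4K}$ then some $y'\in Y_s$ has $My'=v$ and $\|y'-y\|\leq\frac{2K}{\nu}\|My-v\|$.\\
2. If $M$ has $n+1$ rows then $w'\mapsto My_s(w')$ is injective for $\|w'-w\|\leq\frac{\nu}{2K}$.
\end{lemma}

\pf We have $\|M\|\,\|\hA\|\leq t^2dH\leq K$, which gives the first claim. Let $g:=My_s-v$. On the ball of radius $1/K$ about $w$, both $y_s$ and the derivative of $g$ are $K$-Lipschitz, since $2et^2d^2H\leq K$. Let $R$ be a right inverse of $D_M(y)$ with $\|R\|\leq 1/\nu$. Then $z\mapsto z-g(w+Rz)$ is a $\frac12$-contraction of the ball $\|z\|\leq 2\|g(w)\|$ into itself, and its fixed point yields Assertion (1). On the ball in Assertion (2), the derivative of $g$ is within $\nu/2$ of $D_M(y)$, whose least singular value is at least $\nu$. \qed

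\subsection{Integer Points Near Sub-Pfaffian Sets}
A {\em Pfaffian chain} is a sequence of analytic functions $g_1,\ldots,g_l$ such that each partial derivative of $g_i$ is a real polynomial in the variables and $g_1,\ldots,g_i$. {\em Restricted sub-Pfaffian sets} include the projections of subsets of a closed box defined by sign conditions on polynomials in the variables and in a chain defined near the box. They carry a {\em format} and a {\em degree} \cite{bv}, \cite[Secs.\ 2--3]{bnz}. For such a projection, the format is bounded in terms of $l$ and the number of variables. For bounded format, the degree is polynomial in the number and degrees of the polynomials used. Neither depends on the coefficients. Finite unions preserve the format and add the degrees.

\begin{thm}\label{thm:bnz} \cite[Secs.\ 1.2 \& 3]{bnz}
Let $X\subseteq[0,1]^r$ be restricted sub-Pfaffian, of bounded format and degree $D$. For any $m\geq 2$ there are $(Dm)^{O(1)}$ maps $\phi:(0,1)^{\dim X}\to X$, with all partial derivatives of order at most $m$ bounded by $1$ in each coordinate, such that every point of $X$ is within $\ell_\infty$-distance $2^{-m}$ of the image of some $\phi$. \qed
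\end{thm}

The next lemma is the determinant method of \cite{bp} with an error term. Rational points near definable sets were studied in this way by Habegger \cite{hab}.

\begin{lemma}\label{lemma:bp}
Fix $r\geq 2$ and a format. There is a constant $\gamma_0$ with the following property. Suppose $Q\geq 3$ is an integer and $X\subseteq[-2Q,2Q]^r$ is restricted sub-Pfaffian of this format, of degree $D$, and of dimension less than $r$. Then some nonzero polynomial of degree $(D\log Q)^{O(1)}$ vanishes at all points of $\Z^r$ within distance $\exp(-\log^{\gamma_0}Q)$ of $X$.
\end{lemma}

\pf Let $h$ be the ceiling of a large constant multiple of $\log Q$. Set $g:=2h^{r-1}$, $m:=gh$, and $E:=g^r$, so that $m^{r-1}=E/2$. Rescale the box to $[0,1]^r$. For $\gamma_0$ large, our points become points of $[0,1]^r$ with denominator $4Q$, within $2^{-m}$ of $X$. By Theorem \ref{thm:bnz}, it suffices to put those within $2^{1-m}$ of the image of one map $\phi$ on a hypersurface of degree at most $rg$.

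Take any $E$ such points, and form the $E\times E$ matrix of values of the monomials $z^\beta$ with $\beta\in\{0,\ldots,g-1\}^r$. The derivatives of order $m$ of $\phi^\beta$ are at most $(rg)^m$. So $\phi^\beta$ differs from its Taylor polynomial of degree $m-1$ at the center of the cube by at most $(r^2g)^m/m!\leq 2^{-m}$. These Taylor polynomials lie in a space of dimension at most $m^{r-1}=E/2$. Our matrix is therefore entrywise within $3rg2^{-m}$ of a matrix of rank at most $E/2$.

So half of its singular values are at most $3rgE2^{-m}$, and the rest are at most $E$. Its determinant thus has absolute value at most $E^E(3rg2^{-m})^{E/2}$, which is less than $(4Q)^{-rgE}$ by the choice of $h$. But the determinant is an integer multiple of $(4Q)^{-rgE}$, so it is $0$. As this holds for any $E$ of the points, some nontrivial combination of the $z^\beta$ vanishes at all of them. \qed

\section{Ill-Conditioned Systems and Their Density}
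In this section $k\geq 2$ is fixed. Let $\gamma$ be a large integer depending only on $k$, and set
\[ \eta:=2^{-\lceil\log_2K\rceil^\gamma}. \]
In particular, we may assume $\eta\leq K^{-10}$.

\begin{dfn}
A matrix is {\em uniform} if all its maximal minors are nonzero. A {\em witness} for $C$ is a $y\in\ker C$, with $\|y\|_1=1$ and $|J(y)|\leq\eta$, that lies within distance $\eta$ of a point of $Y_s$ for some $s\in\{\pm1\}^t$. We call $C$ {\em ill-conditioned} if it is not uniform or has a witness. \dia
\end{dfn}

\begin{prop}\label{prop:density}
There is a $c>0$ such that, for every $A$, the fraction of ill-conditioned matrices in any $\sigma$-box is at most $(n\log H)^{O(1)}\sigma^{-\max\{1,cn\}}$.
\end{prop}

\noindent
The proof occupies the rest of this section.

\subsection{A Hypersurface Containing the Ill-Conditioned Systems}
Set $p:=\min\{n,k-1\}$, $q:=k+p$, and $r:=pq$. Write $C=\left[\begin{smallmatrix}M\\ N\end{smallmatrix}\right]$, where $N$ has $p$ rows. When $M$ is uniform, $\Pi:=\ker M$ has dimension $q$. By Cramer's Rule, $\Pi$ is then the column space of a matrix $G\in\Z^{t\times q}$ with entries bounded by $(tH)^t$. So $NG\in\Z^{p\times q}=\Z^r$ has entries bounded by $Q:=(tH)^{t+1}$. If $M$ has no rows then we call it uniform, let $G$ be the identity, and set $\nu_M:=1$.

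\begin{lemma}\label{lemma:hyp}
Fix $A$ and a uniform $M$. There is a nonzero polynomial $P$ on $\R^r$, of degree $(n\log H)^{O(1)}$, such that $P(NG)=0$ for all $N\in\{-H,\ldots,H\}^{p\times t}$ for which $C$ is uniform and has a witness.
\end{lemma}

\pf {\em Step 1: The degeneracy locus of $M$.} Let $\Sigma$ be the set of unit vectors $y\in\Pi$ with $\nu_M(y)=0$. Let $\nabla_0$ be the set of $NG$, with $N$ real, such that $Ny=0$ for some $y\in\Sigma$. We claim $\dim\nabla_0<r$. We may assume that $M$ has rows, so $p=k-1$.

Any nonzero $y\in\Pi\otimes\C$ has more than $n-p$ nonzero coordinates, so $M\diag(y)$ has full row rank. Hence the pairs
\[ (y,b)\in\mathbb{P}(\Pi\otimes\C)\times\mathbb{P}(\ker\hA\otimes\C) \quad\text{with $b^\top$ in the row space of } M\diag(y) \]
form a projective variety. Its fiber over a point $b$ with $b_j\neq 0$ misses the hyperplane $y_j=0$, and is therefore finite. So the variety has dimension at most $k-2$. Every $y\in\Sigma$ occurs in such a pair: take $b^\top=\lambda M\diag(y)$, where $\lambda D_M(y)=0$. Thus $\dim\Sigma\leq k-2$ and $\dim\nabla_0\leq(k-2)+(r-p)<r$.

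Now suppose $C$ is uniform and $NG\notin\nabla_0$. In terms of an integer basis of $\ker C$, the function $\det(D_MD_M^\top)$ is an integer polynomial in $k$ variables, of degree at most $2n$ and bit size $\log^{O(1)}K$. It is positive on each polytope $P_s$. By Assertion (2) of Theorem \ref{thm:bpr}, applied to its graph, its minimum on $P_s$ is a root of a nonzero integer polynomial of bit size $\log^{O(1)}K$. Cauchy's root bound and $\|D_M\|\leq K$ then give
\begin{equation}\label{eq:nu}
\nu_M(y)\geq\nu:=\exp(-\log^{O(1)}K)\quad\text{for all $y\in\ker C$ with $\|y\|_1=1$.}
\end{equation}
The constant here does not depend on $\gamma$.

\smallskip
{\em Step 2: The discriminants.} For nonzero $s\in\{0,\pm1\}^t$, let $\nabla_s$ be the set of $NG$, with $N$ real, for which there is a $y\in Y_s\cap\Pi$ such that
\begin{equation}\label{eq:disc}
\nu_M(y)>0,\quad Ny=0,\quad\text{and the rows of } \left[\begin{smallmatrix}D_M(y)\\ D_N(y)\end{smallmatrix}\right] \text{ are linearly dependent.}
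\end{equation}
These conditions depend on $N$ only modulo the row space of $M$, i.e., only through $NG$. The $w$ with $My_s(w)=0$ and $\nu_M(y_s(w))>0$ form a manifold $\mathcal{W}$, with tangent spaces $\ker D_M$. The map $\mathcal{W}\times\R^r\to\R^p$ sending $(w,NG)$ to $Ny_s(w)$ is a submersion, since $y_s(w)\neq 0$. By the parametric form of Sard's Theorem, $0$ is a regular value of $w\mapsto Ny_s(w)$ on $\mathcal{W}$ for almost all $NG$. So $\nabla_s$ has measure zero.

\smallskip
{\em Step 3: A witness puts $NG$ near some $\nabla_s$.} Suppose $C$ is uniform with witness $y$, and $NG\notin\nabla_0$. Let $\tilde y$ be a point within $\eta$ of $y$ lying on one of the cones $Y_s$. By uniformity and Cramer's Rule, each coordinate of $y$ is a linear combination of any $k$ given coordinates, with coefficients bounded by $K$. So at most $k-1$ of the $|\tilde y_j|$ are less than $K^{-3}$. Hence, for one of the $k$ numbers $\delta=\eta^{2^{-i}/n}$ with $1\leq i\leq k$, no $|\tilde y_j|$ lies in $[\delta^2,\delta)$.

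Write $\lesssim$ for inequality up to a factor $(K/\nu)^{O(1)}$. Taking $\gamma$ large makes $1/\delta$ exceed all such factors below. Replace by $0$ the coordinates of $\tilde y$ of absolute value less than $\delta^2$. The result lies on a cone $Y_s$, where $s$ may now have zero entries, and is within $K\delta^2$ of $y$. By (\ref{eq:nu}) and Lemma \ref{lemma:newton}, there is a $y'\in Y_s\cap\Pi$ with $\|y'-y\|\lesssim\delta^2$. In particular $\nu_M(y')>0$, and the nonzero coordinates of $y'$ have absolute value at least $\delta/2$. The matrix $N_1:=N-Ny'y'^\top/\|y'\|^2$ satisfies $N_1y'=0$ and $\|N_1-N\|\lesssim\delta^2$.

The first column of $D_C(y)$ is $Cy=0$, and the other columns have determinant $J(y)$. So $\nu_C(y)\leq\eta^{1/n}\leq\delta^2$. Choose a unit row vector $(\lambda_1,\lambda_2)$ with $\|\lambda_1D_M(y)+\lambda_2D_N(y)\|\leq\delta^2$. Then $\nu\|\lambda_1\|\leq\delta^2+K\|\lambda_2\|$, so $\|\lambda_2\|\geq\nu/(4K)$. The row vector
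\[ v:=\lambda_1D_M(y')+\lambda_2D_{N_1}(y') \]
has norm $\lesssim\delta^2$ and lies in the span of the $\ha_j^\top$ with $s_j\neq 0$. Expand $v$ in a basis chosen from these integer vectors, using Cramer's Rule, and divide the $j$th coefficient by $y'_j$. This gives a row vector $u$ with $u\,\diag(y')\hA^\top=v$ and $\|u\|\lesssim\delta$. Comparing first coordinates shows that $uy'=\lambda_1My'+\lambda_2N_1y'=0$.

So $N':=N_1-\lambda_2^\top u/\|\lambda_2\|^2$ satisfies $N'y'=0$ and $\lambda_1D_M(y')+\lambda_2D_{N'}(y')=0$. Thus $N'G\in\nabla_s$ and
\begin{equation}\label{eq:near}
\|NG-N'G\|\lesssim\delta\leq\eta^{2^{-k}/n}.
\end{equation}

\smallskip
{\em Step 4: Applying Lemma \ref{lemma:bp}.} There are finitely many $N$. Rescale the corresponding points $y'$ to have $\|y'\|_1=1$, and let $\xi>0$ be a lower bound for the absolute values of their nonzero coordinates. The $q$-dimensional space $\Pi$ has $t^{O(1)}$ sign vectors $s$. For each, triangulate the polytope
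\[ \{y\in\Pi\;|\; s\cdot y=1,\ y_j=0\text{ if }s_j=0,\ s_jy_j\geq\xi\text{ if }s_j\neq 0\} \]
into $t^{O(1)}$ simplices. Write each simplex as the image of a closed cube under a polynomial map of bounded degree.

Near this cube, the function $1/\prod_{s_j\neq0}y_j$, followed by a basis for the sums in (\ref{eq:gale}), is a Pfaffian chain of length at most $k$ and degree $O(t)$. Via Gram determinants, (\ref{eq:disc}) consists of $O(1)$ polynomial conditions of degree $O(t)$ on $y$ and $NG$. So the part of $\nabla_s\cap[-2Q,2Q]^r$ arising from $y$ in a given simplex is restricted sub-Pfaffian, of format $O(1)$ and degree $t^{O(1)}$. The same holds for the semi-algebraic set $\nabla_0\cap[-2Q,2Q]^r$.

Let $X$ be the union of all these sets. Steps 1 and 2 give $\dim X<r$. By (\ref{eq:near}), for $\gamma$ large, every $NG$ in our statement is within $\exp(-\log^{\gamma_0}Q)$ of $X$. Lemma \ref{lemma:bp} now provides $P$. \qed

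\subsection{The Rank of a Random Matrix from a Box}
We need a singularity bound that allows arbitrary shifts and improves with $\sigma$. For unshifted matrices, see Karingula and Lovett \cite{kl} for the dependence on $\sigma$, and \cite{hkss} for the dependence on the corank. We use the row replacement argument of Kahn, Koml\'os, and Szemer\'edi \cite{kks}, as simplified in \cite{tv}.

Let $\tau:=\sigma^{1/9}$. Let $\zeta\in\Z^m$ have independent coordinates, each a difference of two independent geometric variables, with parameter chosen so that $\E e^{2i\theta\zeta_j}=(1+\tau^2\sin^2\theta)^{-1}$. Averaging over $\theta$ shows that $\zeta_j$ takes each value with probability at most $1/\tau$.

\begin{lemma}\label{lemma:swap}
Suppose $\sigma$ exceeds an absolute constant, $\xi$ is uniform on $\{1,\ldots,\sigma\}^m$, and $W\subset\R^m$ is a subspace of codimension at least $\kappa\geq 1$. Then $\Pr[v+\xi\in W]\leq\tau^{-\kappa}\Pr[\zeta\in W]$ for all $v\in\R^m$.
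\end{lemma}

\pf Set $\lambda:=\sigma/6$. We have
\[ \left|\E e^{2i\theta\xi_j}\right|^2=\frac{\sin^2\sigma\theta}{\sigma^2\sin^2\theta}\leq\frac{1}{1+\lambda^2\sin^2\theta}. \]
This is clear if $\sigma^2\sin^2\theta\geq 2$. Otherwise we may take $\sigma|\theta|\leq\pi/\sqrt2$, and the left side is $1-2\E\sin^2((\xi_j-\xi_j')\theta)\leq 1-2(0.35\,\theta)^2\frac{\sigma^2-1}{6}\leq 1-\lambda^2\theta^2$, where $\xi'_j$ is an independent copy of $\xi_j$.

Let $\T$ be the group of $\theta\in(\R/\pi\Z)^m$ with $e^{2i\theta\cdot z}=1$ for all $z\in W\cap\Z^m$, with its Haar probability measure. Define
\[ f(\theta):=\prod_j(1+\lambda^2\sin^2\theta_j)^{-1/4}\quad\text{and}\quad g(\theta):=\prod_j(1+\tau^2\sin^2\theta_j)^{-1}. \]
Fourier inversion gives $\Pr[v+\xi\in W]\leq\int_\T f^2$ and $\Pr[\zeta\in W]=\int_\T g$. Since $\lambda^2\geq 255\tau^{16}$, we have $f\leq g^2$. The inequality $1+(a+b)^2\leq(1+a^2)^2e^{2b^2}$ gives $g(\theta+x/\tau)^2\leq g(\theta)e^{2\|x\|^2}$ for all $x\in\R^m$.

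Let $U$ be a $\kappa$-dimensional subspace of $W^\perp$. Translation by $U$ preserves $\T$, so
\[ \int_\T f^2=\int_\T\int_U f(\theta+x/\tau)^2e^{-\pi\|x\|^2}dx\,d\theta\leq\int_\T g(\theta)\int_U f(\theta+x/\tau)e^{-\|x\|^2}dx\,d\theta. \]
It remains to bound the last inner integral by $\tau^{-\kappa}$.

Write the projection to $U$ of the $j$th standard basis vector as $\sqrt{c_j}\,u_j$, with $\|u_j\|=1$. We discard the $j$ with $c_j=0$, since their factors in $f$ are at most $1$. Then $c_j\leq 1$, $\sum c_j=\kappa$, and $\sum c_ju_ju_j^\top$ is the identity on $U$. In this situation Ball's form of the Brascamp--Lieb inequality \cite{ball} states that $\int_U\prod_j\Phi_j(x\cdot u_j)^{c_j}dx\leq\prod_j(\int_\R\Phi_j)^{c_j}$ for all integrable $\Phi_j\geq 0$. Our integrand has this form, with
\[ \Phi_j(z):=\left(1+\lambda^2\sin^2(\theta_j+\beta_jz)\right)^{-1/(4c_j)}e^{-z^2}\quad\text{and}\quad\beta_j:=\sqrt{c_j}/\tau. \]
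By Bernoulli's inequality, $\Phi_j(z)\leq c_j^{1/4}\lambda^{-1/2}|\sin(\theta_j+\beta_jz)|^{-1/2}e^{-z^2}$. The integral of $|\sin(\theta_j+\beta_jz)|^{-1/2}$ over any unit interval is $O(\beta_j^{-1/2})$. So $\int_\R\Phi_j=O(\sqrt{\tau/\lambda})$, which is at most $1/\tau$ for $\sigma$ large. \qed

\begin{lemma}\label{lemma:rank}
There are absolute constants $\sigma_0,c_0>0$ with the following property. Let $R$ be an $m\times m$ matrix with independent entries, each uniform on a real translate of $\{1,\ldots,\sigma\}$, where $\sigma\geq 2$. Then $\Pr[\det R=0]=O(\sigma^{-c_0m})$. If $\sigma\geq\sigma_0$ and $\kappa\geq 1$ then $\Pr[\mathrm{rank}\,R\leq m-\kappa]\leq\sigma^{-\kappa m/20}$.
\end{lemma}

\pf A matrix with independent discrete entries, each taking any value with probability at most $1/2$, is singular with probability $O(2^{-\Omega(m)})$ \cite[Thm.\ 1.4]{bvw}. This covers $\sigma<\sigma_0$, so only the last claim needs proof. For $W$ of codimension at least $\kappa$, set $\pi_W:=\Pr[\zeta\in W]$, and call $W$ {\em rich} if $\pi_W\geq 2\tau^{-m/2}$.

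If $\mathrm{rank}\,R\leq m-\kappa$ then some $\kappa$ rows lie in the span of the others. Conditioning on the others and using Lemma \ref{lemma:swap}, we see that this happens with a row space that is not rich with probability at most $2^m\tau^{-\kappa m/2}$.

Now let $W$ be rich, set $\ell:=\lceil m/2\rceil$, and take $\ell$ copies $\zeta^1,\ldots,\zeta^\ell$ of $\zeta$, independent of each other and of $R$. A subspace of dimension less than $\ell$ contains $\zeta$ with probability at most $\tau^{-m/2}$, since on it some $\ell-1$ coordinates determine the rest. So the $\zeta^i$ are linearly independent vectors of $W$ with probability at least $(\pi_W/2)^\ell$. If they are, and $R$ has row space $W$, then $W$ is spanned by the $\zeta^i$ together with some set $I$ of $m-\ell$ rows, and the other $\ell$ rows lie in $W$. By Lemma \ref{lemma:swap},
\[ \Pr[R\text{ has row space }W]\,(\pi_W/2)^\ell\leq\sum_I\Pr[\text{the $\zeta^i$ and the rows in $I$ span }W]\,(\tau^{-\kappa}\pi_W)^\ell. \]
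Cancel $\pi_W^\ell$ and sum over the rich $W$. The row space is thus rich with probability at most $2^m(2\tau^{-\kappa})^\ell\leq 4^m\tau^{-\kappa m/2}$. Finally, $(2^m+4^m)\sigma^{-\kappa m/18}\leq\sigma^{-\kappa m/20}$ for $\sigma$ large. \qed

\subsection{Avoiding a Hypersurface}
The following is a decoupling argument in the style of Costello, Tao, and Vu \cite{ctv}. See \cite{fks,gk} for related Littlewood--Offord bounds on varieties.

\begin{lemma}\label{lemma:lo}
Suppose $Z_0,\ldots,Z_l$ are independent, finitely supported random vectors in $\C^r$, each lying in any given affine hyperplane with probability at most $\chi\leq 1$. Let $X$ be an algebraic set of dimension at most $l<r$, whose irreducible components have degrees summing to at most $D$. Then $\Pr[Z_0+\cdots+Z_l\in X]\leq 2D\chi^{2^{-l}}$.
\end{lemma}

\pf We may assume $X$ is irreducible, and we induct on $l$. The case $l=0$ is clear. The $z$ with $X+z=X$ form a proper algebraic subgroup of $\C^r$, and hence a proper linear subspace. Let $Z'_l$ be an independent copy of $Z_l$. Outside an event of probability at most $\chi$, the translates $X-Z_l$ and $X-Z'_l$ are thus distinct. Their intersection then has dimension less than $l$ and, by B\'ezout's inequality, total degree at most $D^2$. By Cauchy--Schwarz and induction,
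\begin{align*}
\Pr[Z_0+\cdots+Z_l\in X]^2&\leq\Pr[Z_0+\cdots+Z_{l-1}\in(X-Z_l)\cap(X-Z'_l)]\\
&\leq\chi+2D^2\chi^{2^{1-l}}\leq 4D^2\chi^{2^{1-l}}. \quad\blacksquare
\end{align*}

\noindent
{\bf Proof of Proposition \ref{prop:density}:} Let $C$ be drawn uniformly from the box. The matrices $C$ and $M$ have $t^{O(1)}$ maximal minors. For each uniform $M$, Lemma \ref{lemma:hyp} gives a nonzero polynomial $N\mapsto P(NG)$. So Schwartz's Lemma \cite{schwartz} yields the bound $(n\log H)^{O(1)}/\sigma$. Since we are free to decrease $c$, it remains to prove the bound $(n\log H)^{O(1)}\sigma^{-\Omega(n)}$ for $n\geq qr$. By Lemma \ref{lemma:rank}, this bound holds for the probability that $C$ or $M$ is not uniform.

Choose disjoint sets $B_1,\ldots,B_r\subset\{1,\ldots,t\}$ of cardinality $m:=\lfloor t/r\rfloor$. Note that $q\leq m\leq t/2$. With the $\xi_j$ independent and uniform on $\{1,\ldots,\sigma\}$, define
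\[ \chi_i(M):=\max_{y\in\ker M\setminus\{0\}}\ \max_{z\in\R}\ \Pr\Big[\sum_{j\in B_i}\xi_jy_j=z\Big]\quad\text{and}\quad\chi:=\max_i\chi_i. \]
Append to $M$ a further $q$ independent rows, each with entries $\xi_j-\xi'_j$ in the columns $j\in B_i$ and zeroes elsewhere. Here $\xi'$ is an independent copy of $\xi$. Given $M$, all the new rows annihilate a maximizing $y$ with probability at least $\chi_i^{2q}$. So the resulting $t\times t$ matrix is singular with probability at least $\E\chi_i^{2q}$.

On the other hand, consider its square block formed by the first $t-m$ rows and the columns outside $B_i$. By Lemma \ref{lemma:rank}, this block is singular with probability $O(\sigma^{-c_0m})$. If it is not, condition on all the $\xi'_j$ and on all entries outside the complementary $m\times m$ block. The Schur complement is then a matrix of the kind treated in Lemma \ref{lemma:rank}. We conclude that $\E\chi^{2q}=O(\sigma^{-c_0m})$.

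Now fix a uniform $M$, and fix the columns of $N$ outside $\bigcup_iB_i$. Then $NG$ is a constant plus $r$ independent random vectors, the $i$th coming from the columns in $B_i$. A nonzero real linear functional on $\R^r$ has the form $NG\mapsto\sum_lN_ly^l$, where the $N_l$ are the rows of $N$ and the vectors $y^l\in\ker M$ are not all zero. So the $i$th random vector lies in any given real affine hyperplane with probability at most $\chi_i$. The same then holds for complex hyperplanes.

Lemma \ref{lemma:lo} gives $\Pr[P(NG)=0\;|\;M]\leq(n\log H)^{O(1)}\chi^{2^{1-r}}$. By Jensen's inequality, $\E\chi^{2^{1-r}}\leq(\E\chi^{2q})^{2^{-r}/q}=O(\sigma^{-\Omega(n)})$, and we are done. \qed

\section{Critical Values of Linear Forms in Logarithms on Polytopes}\label{sec:crit}
We now prepare for Theorem \ref{thm:all}. In this section $V\subseteq\R^m$ is a rational subspace, with $m\leq t$ and $\min\{\dim V,m-\dim V\}\leq\mu+1$, and $b\in\Z^m$ satisfies $\sum_jb_j=0$. We assume that $b$ and the equations of $V$ have $t^{O(1)}\log(dH)$ bits. Set
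\[ L(y):=\sum_jb_j\log y_j,\qquad V_+:=V\cap\R^m_+,\qquad \Delta:=\Big\{y\in V_+\;\Big|\;\sum_jy_j=1\Big\}. \]
The function $L$ is constant on rays. Its critical points on $V_+$ are the $y$ with $(b_j/y_j)_j\in V^\perp$. Let $\Crit$ be the set of critical points in $\Delta$. This set is semi-algebraic, so any two points of a connected component are joined within it by a piecewise smooth path. Hence $L$ is constant on each component.

\begin{lemma}\label{lemma:crit}
In time $t^{O(\mu t)}\log^{t+O(1)}(dH)$ we can find a finite subset of $\Crit$ meeting every connected component, decide which of its points are isolated in $\Crit$, and find the sign of $L$ at each of them.
\end{lemma}

\pf We first find the points using only $O(\mu)$ variables. If $\dim V\leq\mu+1$ then we apply Theorem \ref{thm:bpr} in coordinates on $V$.

Otherwise $V=\ker C'$, where $C'$ has $l\leq\mu+1$ rows. A point $y\in V_+$ is critical exactly when some $\lambda\in\R^l$ satisfies $b_j=y_j(\lambda C')_j$ for all $j$. Let $I:=\{j\;|\;b_j=0\}$. Then $\lambda$ determines the coordinates of $y$ outside $I$, and the points of $V_+$ with these coordinates form a convex set of critical points. If $I\neq\emptyset$, let $\xi:=\min_{j\in I}y_j$, and apply Carath\'eodory's Theorem to the nonnegative combination of columns of $C'$ with coefficients $y_j-\xi$, $j\in I$. This shows that our convex set contains a point where all but at most $l$ of the coordinates in $I$ equal $\xi$.

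There are $t^{O(\mu)}$ choices for the exceptional indices. For each, the critical points of this shape are the continuous image of a semi-algebraic set in at most $2l+1$ variables: $\lambda$, $\xi$, and the exceptional coordinates. This set is defined by $O(t)$ polynomials of degree $O(t)$. We sample all these sets by Theorem \ref{thm:bpr} and rescale the images to lie in $\Delta$. The resulting points meet every component of $\Crit$.

In both cases, each point has coordinates in one real number field $\mathbb{Q}(\theta)$ of degree $t^{O(\mu)}$, with heights $t^{O(\mu)}\log(dH)$. We remove repetitions by comparing real algebraic numbers. That a point is isolated is a sentence with prefix $\exists\theta\,\exists\eps\,\forall y$ and degree $t^{O(\mu)}$, so Assertion (3) of Theorem \ref{thm:bpr} decides it within our time bound. Finally, by Theorem \ref{thm:mat}, each point satisfies $L(y)=0$ or $\log|L(y)|>-t^{O(\mu t)}\log^{t+1}(dH)$. So its sign can also be found within our time bound. \qed

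\medskip
The supremum of $L$ need not be attained on $V_+$, so we must also look at the boundary. For a chain $\{1,\ldots,m\}=E_1\supsetneq\cdots\supsetneq E_{l+1}=\emptyset$, let $U$ be the space of $u\in\R^m$ with the following property: for each $i\leq l$, some $v^i\in V$ vanishes on $E_{i+1}$ and agrees with $u$ on $E_i\setminus E_{i+1}$. This is the graded space of a filtration of $V$. So $\dim U=\dim V$, equations for $U$ can be found by linear algebra, and Lemma \ref{lemma:crit} applies to $U$. Write $b(E):=\sum_{j\in E}b_j$.

\begin{lemma}\label{lemma:sup}
The function $L$ takes a positive value on $V_+$ if and only if some chain has $U_+\neq\emptyset$ and satisfies one of the following:\\
(a) $b(E_i)<0$ for some $i$.\\
(b) $b(E_i)=0$ for all $i$, and $L$ has a positive critical value on $U_+$.
\end{lemma}

\pf Suppose $u\in\R^m_+$, the $\tau_i$ are positive, and $y_j=\tau_i(u_j+o(1))$ for $j\in E_i\setminus E_{i+1}$. Since $b(E_1)=0$, summation by parts gives
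\begin{equation}\label{eq:asym}
L(y)=L(u)+\sum_{i=2}^lb(E_i)\log(\tau_i/\tau_{i-1})+o(1).
\end{equation}
For any $u\in U_+$, the point $y=\sum_i\tau_iv^i$ has this form, and lies in $V_+$, as all the ratios $\tau_i/\tau_{i-1}$ tend to $0$. If $b(E_i)<0$ then letting the $i$th ratio shrink fast enough gives $L(y)\to+\infty$. If all the $b(E_i)$ vanish then $L(y)\to L(u)$, so $\sup_{U_+}L\leq\sup_{V_+}L$. Either condition is thus sufficient.

Conversely, suppose $\sup_{V_+}L>0$, and take a sequence in $V_+$ along which $L$ tends to its supremum. Pass to a subsequence on which every ratio $y_j/y_{j'}$ converges in $[0,\infty]$. Grouping the coordinates by decreasing order of magnitude gives a chain, scales $\tau_i$ with $\tau_i/\tau_{i-1}\to 0$, and a vector $u\in\R^m_+$, as above.

On the coordinates $E_i$, the vectors $y/\tau_i$ converge to the vector equal to $u$ on $E_i\setminus E_{i+1}$ and to $0$ on $E_{i+1}$. The projection of $V$ to these coordinates is closed, so $u\in U_+$. Suppose (a) fails. Then all the $b(E_i)$ vanish, for otherwise (\ref{eq:asym}) gives $L(y)\to-\infty$. So $L(u)=\sup_{V_+}L\geq\sup_{U_+}L$. Thus $u$ is a critical point of $L$ on $U_+$, and (b) holds. \qed

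\section{The Two Algorithms and Their Complexity}
\subsection{Systems with $n+k$ Monomials}
Fix $k\geq 2$ and set $\eps:=\eta^9$. We first replace $P_s\cap Y_s$ by a semi-algebraic set of low degree.

\begin{lemma}\label{lemma:approx}
Suppose $C$ has rank $n$ and $s\in\{\pm1\}^t$. In time $\log^{O(1)}K$ we can find a quantifier-free formula, in $k$ coordinates on $\ker C$, for a set $S_s$ with $P_s\cap\overline{Y_s}\subseteq S_s\subseteq P_s$, each of whose points is within $K\eps$ of a point of $Y_s$.
\end{lemma}

\pf Truncating Taylor series on dyadic intervals gives a piecewise polynomial $\ell$, with rational coefficients, that is within $\eps/4$ of $\log$ on $[\eps,2]$. It has $O(\log\frac1\eps)$ pieces, each of degree $O(\log\frac1\eps)$. For $y\in P_s$ set $\beta_j:=\ell(|y_j|+\eps)+\eps/4$. Set $\alpha_j:=\ell(|y_j|-\eps)-\eps/4$ if $|y_j|\geq 2\eps$, and $\alpha_j:=-\infty$ otherwise. Define
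\[ S_s:=\{y\in P_s\;|\;\text{some $w\in\R^{n+1}$ has $\alpha_j\leq\ha_j\cdot w\leq\beta_j$ for all $j$}\}. \]
These inequalities hold when $\|y_s(w)-y\|_\infty\leq\eps$, and they imply $\|y_s(w)-y\|_\infty\leq 3\eps$. So it remains only to eliminate $w$.

By Farkas' Lemma, $w$ exists if and only if
\[ \sum_{b_j>0}b_j\alpha_j+\sum_{b_j<0}b_j\beta_j\leq 0\quad\text{for all } b\in\ker\hA. \]
Every $b\in\ker\hA$ is a sum, without cancellation in any coordinate, of vectors of minimal support in $\ker\hA$. So only those need be checked. Each spans a line cut out of $\ker\hA$ by $k-2$ coordinate hyperplanes. Up to positive scaling there are thus at most $2t^{k-2}$ of them, and we may take them integral with entries bounded by $K$.

The breakpoints of the $\alpha_j$ and $\beta_j$ define $\log^{O(1)}K$ hyperplanes in a space of dimension $k$. These form $\log^{O(1)}K$ cells of all dimensions, and on each cell our conditions are explicit polynomial inequalities. \qed

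\begin{algor}\label{algor:gen}\mbox{}\\
{\bf Input:} $A$, $C$, $d$, and $H$, with $t=n+k$.\\
{\bf Output:} The numbers of roots of $F$ in $\R^n_+$ and $\Rsn$, or ``Failure.''\\
{\bf Description:}
\begin{itemize}
\item[0.] If $C$ is not uniform then output ``Failure'' and stop.
\item[1.] List all $s\in\{\pm1\}^t$ that are sign vectors of points of $\ker C$, and construct the sets $S_s$.
\item[2.] If $|J|\leq\eta$ at some point of some $S_s$ then output ``Failure'' and stop.
\item[3.] For each listed $s$, find a point in every connected component of $S_s$, and approximate it within $\eta^6$ by a rational point. Call two approximations equivalent if they are within $4\eta^6$ of each other, and let $n_s$ be the number of classes. Set $n_s:=0$ for unlisted $s$.
\item[4.] For each listed $s$, find $m_s:=\#\{\omega\in\{\pm1\}^n\;|\;\omega^A=s\}$ by linear algebra mod $2$. Output $n_{(1,\ldots,1)}$ and $\sum_sm_sn_s$.
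\end{itemize}
\end{algor}

\begin{lemma}\label{lemma:gen}
Algorithm \ref{algor:gen} is correct, runs in time $(n\log(dH))^{O(1)}$, and reports failure only when $C$ is ill-conditioned.
\end{lemma}

\pf There are at most $t^k$ minors in Step 0. The sign vectors in Step 1 correspond to the chambers of $t$ hyperplanes in dimension $k$. The restriction of $J$ to $\ker C$ has degree at most $n$ in $k$ variables, and can be found by interpolation. The time bound thus follows from Lemma \ref{lemma:approx} and Theorem \ref{thm:bpr}. A point causing failure in Step 2 is a witness. So we assume there is no failure, and must show that $n_s=\#(P_s\cap Y_s)$.

Let $M$ be $C$ with the row $s$ appended, and let $v:=(0,\ldots,0,1)^\top$. Then $P_s\cap Y_s=\{y\in Y_s\;|\;My=v\}$. For $y\in S_s$ the first column of $D_M(y)$ is $v$, so $|\det D_M(y)|=|J(y)|>\eta$. Since $\|D_M(y)\|\leq t^2dH$, we get $\nu_M(y)\geq\eta/K^2\geq 2\eta^2$. Apply Assertion (1) of Lemma \ref{lemma:newton}, with $\nu=\eta^2$, at a point of $Y_s$ within $K\eps$ of $y$. We find that every $y\in S_s$ is within $K\eps+2K^3\eps/\eta^2\leq\eta^6$ of a point of $P_s\cap Y_s$.

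Next, suppose $y=y_s(w)$ and $y'=y_s(w')$ lie in $P_s$, with $\|y-y'\|\leq\eta^5$. By the Cauchy--Binet formula,
\[ \det D_M(y)=\sum_{\#I=n+1}\det(M_I)\det(\hA_I)\prod_{j\in I}y_j. \]
There are at most $K$ terms, and all $|y_j|\leq 1$. So some $I$ has $\det\hA_I\neq 0$ and $|y_j|\geq\eta/K^3\geq\eta^2$ for all $j\in I$. For these $j$ we have $|\ha_j\cdot(w'-w)|=|\log(y'_j/y_j)|\leq 2\eta^3$. Cramer's Rule gives $\|w'-w\|\leq K^2\eta^3\leq\eta^2/(2K)$, and so $w'=w$ by Assertion (2) of Lemma \ref{lemma:newton}.

Thus the points of $P_s\cap Y_s$ are more than $\eta^5$ apart, and the closed balls of radius $\eta^6$ about them cover $S_s$. Each center lies in $S_s$, so each ball contains a whole component of $S_s$. The classes in Step 3 therefore correspond exactly to these balls. \qed

\subsection{Circuit Systems of Arbitrary Rank}
\begin{algor}\label{algor:ckt}\mbox{}\\
{\bf Input:} $V$ and $b$ as in Section \ref{sec:crit}.\\
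{\bf Output:} The number of roots of $L$ in $\Delta$.\\
{\bf Description:}
\begin{itemize}
\item[0.] If $V_+=\emptyset$ then output $0$ and stop. Otherwise find the points of Lemma \ref{lemma:crit}, and let $Z$ be the set of those where $L=0$.
\item[1.] Apply Lemma \ref{lemma:sup} to $b$ and to $-b$, to decide whether $L$ takes both positive and negative values on $\Delta$.
\item[2.] If it does not, output $\#Z$ when all points of $Z$ are isolated in $\Crit$, and $\infty$ otherwise.
\item[3.] If it does and $\dim\Delta\geq 2$, output $\infty$.
\item[4.] If it does and $\dim\Delta=1$, list in order the signs of the limit of $L$ at one endpoint, the values of $L$ at the critical points, and the limit at the other endpoint. Output $\#Z$ plus the number of consecutive pairs with negative product.
\end{itemize}
\end{algor}

\begin{lemma}\label{lemma:ckt}
Algorithm \ref{algor:ckt} is correct and runs in time $t^{O(\mu t)}\log^{t+O(1)}(dH)$.
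\end{lemma}

\pf In Step 2 every root of $L$ is an extremum, so the roots form a union of components of $\Crit$. Each such component meets $Z$, and is infinite unless it is an isolated point. In Step 3 the roots disconnect a relatively open convex set of dimension at least $2$, so there are infinitely many. Step 4 is the counting rule of \cite{roj20}: here $L$ is non-constant with rational derivative, so it has finitely many critical points and is strictly monotonic on the intervals they bound.

Step 1 examines at most $t^t$ chains, each by linear programming and Lemma \ref{lemma:crit}. For Step 4, let $z$ be an endpoint of $\Delta$, let $v$ be the midpoint, and set $E:=\{j\;|\;z_j=0\}$. As $\tau\to 0^+$ we have
\[ L(z+\tau v)=b(E)\log\tau+\sum_{j\in E}b_j\log v_j+\sum_{j\notin E}b_j\log z_j+o(1). \]
So the sign of the limit is that of $-b(E)$ if $b(E)\neq 0$. Otherwise it is the sign of a linear form in logarithms of rational numbers, which Theorem \ref{thm:mat} lets us find within our time bound. \qed

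\section{Roots with Zero Coordinates and Proving Our Main Results}\label{sec:proof}
Let $T_0$ be the set of $i$ such that some $a_j$ has negative $i$th coordinate. Then $x^A$ is defined exactly when $x_i\neq 0$ for all $i\in T_0$. Call a set $T$ with $T_0\subseteq T\subseteq\{1,\ldots,n\}$ {\em void} if no $a_j$ is supported in $T$. So $x^A=0$ exactly when the support of $x$ is void.

\begin{lemma}\label{lemma:affine}
If Algorithm \ref{algor:gen} does not report failure then the roots of $F$ in $\R^n\setminus\Rsn$ are exactly the points with void support.
\end{lemma}

\pf Points with void support are clearly roots outside $\Rsn$. Suppose instead that $x$ is a root with $x_i=0$ and $x^A\neq 0$, and set $y:=x^A/\|x^A\|_1$. The point $x$ lies in the closure of an open orthant, so $y\in P_s\cap\overline{Y_s}$ for some $s\in\{\pm1\}^t$.

Since $C$ is uniform, $y$ has fewer than $k$ zero coordinates, and any $k$ coordinates of a vector in $\ker C$ can be prescribed freely. So a small perturbation of $y$ in $\ker C$ has sign vector $s$. Thus $s$ is listed in Step 1, and $y\in S_s$. But $y_j=0$ whenever $a_j$ has nonzero $i$th coordinate. So the $i$th column of $\diag(y)\cA^\top$ vanishes, $J(y)=0$, and Step 2 reports failure. \qed

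\subsection{The Proof of Theorem \ref{thm:main}}
We run Algorithm \ref{algor:gen}. By Lemma \ref{lemma:gen} and Proposition \ref{prop:density}, it has the stated running time and failure rate. The final estimate is the case $\sigma=2H+1$, since $(n\log H)^{O(1)}=O(H^{cn/2})$.

It remains to count the roots in $\R^n$, using Lemma \ref{lemma:affine}. If a non-empty set $T$ is void then so is $T_0\cup\{i\}$ for any $i\in T$. So we test these $n$ sets, and output $\infty$ if one of them is void. Otherwise the count for $\R^n$ is the count for $\Rsn$, plus $1$ if the empty set is void. \qed

\subsection{The Proof of Theorem \ref{thm:all}}
We count separately the roots with each sign vector $\omega\in\{0,\pm1\}^n$ whose support $T$ contains $T_0$, and add the results. There are at most $3^n$ cases. If $T$ is void then every point with sign vector $\omega$ is a root, which gives $1$ root if $T=\emptyset$ and infinitely many otherwise.

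So assume $T$ is not void. Set $s:=\omega^A$ and $I:=\{j\;|\;s_j\neq 0\}$. The affine relations among the $a_j$ with $j\in I$ form a subspace of $\ker\hA$, and hence have dimension at most $1$. Let $b\in\Z^I$ be a primitive generator, or $0$ if there is no relation. Let $V\subseteq\R^I$ be the kernel of the columns of $C\,\diag(s)$ indexed by $I$. Then $V$ has dimension at most $t-\rho$ and codimension at most $\rho$, so one of these is at most $\mu+1$.

The map sending $x$ to $(|x^{a_j}|)_{j\in I}/\|x^A\|_1$ takes the roots with sign vector $\omega$ onto the roots of $L$ in $\Delta$. Its fibers are single points if the $a_j$ with $j\in I$ affinely span $\R^T$, and are infinite otherwise. So Algorithm \ref{algor:ckt} gives the count for $\omega$, and Lemma \ref{lemma:ckt} gives the time bound. \qed

\subsection{The Proof of Corollary \ref{cor:avg}}
We first run the algorithm of Theorem \ref{thm:main}. If it fails, we clear denominators and apply Theorem \ref{thm:bpr} directly to the three sets of roots. Assertion (2) decides whether all their coordinate projections are finite, and Assertion (1) then lists their points. This takes time $(nd)^{O(n)}\log^{O(1)}H$, and is needed with probability at most $(n\log H)^{O(1)}\sigma^{-cn}$. The first claim follows for $c'$ large.

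When $k=2$ we run the algorithm of Theorem \ref{thm:all} in parallel with this last computation, and stop when either one finishes. Failures with $C$ of rank $n$ cost $(n\log(dH))^{O(n)}$. For $\kappa\geq 1$, matrices of rank $n-\kappa$ cost $(n\log(dH))^{O(\kappa n)}$. They occur with probability at most $\sigma^{-\kappa n/20}$, by Lemma \ref{lemma:rank} applied to the first $n$ columns. So for $\sigma\geq(n\log(dH))^{c'}$ with $c'$ large, each of the $n+1$ possible ranks contributes $(n\log H)^{O(1)}$ to the average. \qed

\subsection{The Proof of Theorem \ref{thm:hard}}
Counting the solutions of a monotone {\sc 1-in-3-SAT} instance is $\#\mathbf{P}$-hard \cite{ch}. This is the problem of counting the $z\in\{\pm1\}^m$ that satisfy given equations of the form $z_i+z_j+z_l=-1$. If these linear equations are inconsistent or have rank $m$ then the count is easy. So we may assume that there are at most $m-1$ of them.

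Set $n:=4m$, and use variables $u_i,v_i,u'_i,v'_i$ for $i\in\{1,\ldots,m\}$. Our system consists of the given equations with $z_i:=3u_i-2$, the $3m$ equations
\[ 3u_i+3v_i=4,\qquad 8u'_i=3u_i+1,\qquad 8v'_i=3v_i+1, \]
and the equation $\prod_i(u_iv_i)^3(u'_iv'_i)^{-8}=1$, repeated until there are $n$ equations in all. The given equations become $3(u_i+u_j+u_l)=5$, so we may take $H=8$ when their three indices are distinct. (An equation with $i=j=l$ has no solution in $\{\pm1\}^m$, and other repetitions give coefficients at most $6$.) The system has $n+2$ monomials, its support lies in no affine hyperplane, and $d=8$.

The positive solutions of the $3m$ displayed equations are
\[ (u_i,v_i,u'_i,v'_i)=\left(\tfrac{2+z_i}{3},\tfrac{2-z_i}{3},\tfrac{3+z_i}{8},\tfrac{3-z_i}{8}\right)\quad\text{with } |z_i|<2. \]
On them, the last equation reads $\prod_i\psi(z_i^2)=1$, where $\psi(x):=\left(\frac{4-x}{3}\right)^3\left(\frac{9-x}{8}\right)^{-8}$. Now $\psi(1)=1$ and
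\[ \frac{\psi'(x)}{\psi(x)}=\frac{5(1-x)}{(4-x)(9-x)}. \]
So $0<\psi\leq 1$ on $[0,4)$, with $\psi=1$ only at $x=1$. The last equation therefore holds exactly when $z\in\{\pm1\}^m$. The positive roots of our system thus correspond bijectively to the solutions being counted. \qed

\end{document}
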